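\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{noitemsep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\exc}{\operatorname{exc}}

\title{A Tight Bound on Important Chips for Arbitrary Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An important chip is the source side of a small minimal cut that satisfies a
given constraint and cannot be enlarged without violating the constraint or
increasing the cut. Bla\v{z}ej, Jana, Olkowski, Ramanujan and Strulo proved
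that in an $\alpha$-balanced digraph the number of important chips with cut
size at most $k$ is bounded independently of the digraph, provided that the
constraint is hereditary and definable in CMSO. Their bound is not explicit.

We remove both assumptions and determine the order of the exponent. For an
arbitrary constraint, the number of important chips is at most
\[
2^{O\left(K\sum_{b\le 2K}\log(2\ell(b))/b^2\right)},\qquad K=2k+3\alpha,
\]
where $\ell(b)$ is the length of a longest \emph{ladder}, a triangular pattern
of sets that the constraint distinguishes across $b$ arcs. For every growth
rate of $\ell$, an Eulerian example matches this bound up to the constant in
the exponent. The bound is finite for every CMSO sentence. It is
$2^{O(k+\alpha)}$ for bounded degree, acyclicity, bipartiteness, absence of
directed odd cycles, and finitely many forbidden induced subgraphs.
\end{abstract}

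\section{Introduction}\label{sec:intro}

A digraph has at most $4^k$ important $S$-$T$ cuts of size at most
$k$~\cite{Marx,Book}. Many parameterized algorithms branch over these cuts,
after showing that some solution can be pushed onto one of them. Pushing
enlarges the source side, so it is not available when that side has to retain
a property such as acyclicity.

Bla\v{z}ej, Jana, Olkowski, Ramanujan and Strulo~\cite{BJORS} introduced
important chips for this situation. They showed that balanced digraphs have
boundedly many important chips for every hereditary property definable in
counting monadic second-order logic (CMSO). Their constant comes from a nested
recursion on CMSO representatives. They ask for better bounds for specific
properties, and name bounded maximum degree as an example. We identify the
feature of a constraint that governs the count, and give matching upper and
lower bounds in terms of it.

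\subsection{Our results}

We use the definitions of~\cite{BJORS}, but allow any constraint. A digraph
$D$ is \emph{$\alpha$-balanced} if
$\bigl||\partial^+X|-|\partial^-X|\bigr|\le\alpha$ for all $X\subseteq V(D)$.
A \emph{constraint} $\pi$ is an arbitrary family of subsets of $V(D)$, whose
members are said to satisfy $\pi$. A digraph property gives the constraint
formed by the sets $Z$ for which $D[Z]$ has the property.

Let $S,T$ be disjoint non-empty vertex sets. A set $Z$ with
$S\subseteq Z\subseteq V(D)\setminus T$ is a \emph{strict reachability set} if
all its vertices are reachable from $S$ in $D[Z]$ and $\partial^+Z$ is an
inclusion-wise minimal $S$-$T$ cut. It is an \emph{$(S,T,\pi,k)$-chip} if,
moreover, $|\partial^+Z|\le k$ and $Z$ satisfies $\pi$. A chip $Z$ is
\emph{important} if no chip $Z'\supsetneq Z$ has
$|\partial^+Z'|\le|\partial^+Z|$.

\paragraph{The upper bound.}
The \emph{interface} of a set $U$ consists of its vertices that are incident
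with an arc entering or leaving $U$.

\begin{definition}[Ladders]\label{def:ladder}
A \emph{$b$-ladder of length $m$} consists of a set $U\subseteq V(D)$ with
$|\partial^+U|+|\partial^-U|\le b$ and sets $Z_1,\dots,Z_m$ satisfying $\pi$,
such that
\begin{enumerate}
\item $Z_1\cap U\subsetneq\dots\subsetneq Z_m\cap U$, and these sets agree on
the interface of $U$;
\item $Z_i\cup(Z_{i'}\cap U)$ violates $\pi$ whenever $i<i'$.
\end{enumerate}
Let $\ell(b)$ be the largest length of a $b$-ladder, or $1$ if there is none.
\end{definition}

Logarithms have base two. Constants hidden by $O(\cdot)$ are absolute unless
a subscript says otherwise.

\begin{theorem}\label{thm:main}
Let $D$ be an $\alpha$-balanced digraph, let $\pi$ be any constraint, and put
$K=2k+3\alpha$. The number of important $(S,T,\pi,k)$-chips is at most
\[
2^{O(\Lambda)},\qquad\text{where}\qquad
\Lambda=K\sum_{b=1}^{2K}\frac{\log(2\ell(b))}{b^2}.
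\]
\end{theorem}

\paragraph{Specific constraints.}
For a CMSO sentence $\pi$, let $r_\pi(b)$ be the number of classes of digraphs
with at most $b$ labeled boundary vertices, where two digraphs are equivalent
if they have the same labels and $\pi$ cannot distinguish them after gluing to
any third one. This number is finite~\cite{Courcelle}.

\begin{corollary}\label{cor:examples}
With $K=2k+3\alpha$, the number of important chips is at most
\begin{enumerate}
\item $(2r_\pi(2K))^{O(K)}$ for every CMSO sentence $\pi$, hereditary or not;
\item $2^{O(K)}$ if $\pi$ says that the underlying graph has maximum degree at
most $\Delta$, with a constant independent of $\Delta$;
\item $2^{O(K)}$ if $\pi$ says that the digraph is acyclic, or has no directed
odd cycle, or that its underlying graph is bipartite, or is a forest;
\item $2^{O_{\mathcal H}(K)}$ if $\pi$ forbids a finite family $\mathcal H$ of
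induced subdigraphs;
\item $2^{O(K\log(p+2)+K\log^2(K+2))}$ if $\pi$ says that deleting at most $p$
arcs destroys all directed odd cycles.
\end{enumerate}
\end{corollary}

Replacing each edge by two opposite arcs gives the same bounds, with $K=2k$,
for edge cuts in undirected graphs. Item~1 contains the main theorem
of~\cite{BJORS}. Item~2 answers their question on bounded degree for arc and
edge cuts, up to the constant in the exponent: for $\Delta\ge3$, binary trees
already have $2^{\Omega(k)}$ important cuts~\cite[Chapter~8]{Book}. Item~5
bounds the families on which their algorithm for \textsc{Arc Directed Odd
Cycle Transversal} branches.

\paragraph{The lower bound.}
The exponent in Theorem~\ref{thm:main} cannot be improved for any growth rate
of $\ell$.

\begin{theorem}\label{thm:lower}
Let $k\ge2$ be a power of two, and let $f\colon\mathbb N\to\mathbb N$ be
non-decreasing and constant on $[k,\infty)$. There are an Eulerian digraph,
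terminals $s,t$, and a constraint $\pi$ with $\ell(b)\le3bf(b)$ for all
$b\ge1$, such that the number $N$ of important $(\{s\},\{t\},\pi,k)$-chips
satisfies
\[
\log N\ge\frac{k}{10}\sum_{b\ge1}\frac{\log(2f(b))}{b^2}.
\]
\end{theorem}

The factor $3b$ adds only $O(k)$ to $\Lambda$, so the two theorems match. In
particular, for a non-decreasing $f$, the hypothesis $\ell(b)\le3bf(b)$ forces
a bound of $2^{O(k)}$ on Eulerian digraphs exactly when
$\sum_b\log f(b)/b^2$ converges.

\subsection{Roadmap of the proofs}

Important chips with the same cut size form an antichain of bonds in an
undirected graph. If a region has a small boundary, then their traces on it
cannot form a long chain. Otherwise we could transplant a larger trace into
one of the chips and dominate that chip.

To count such an antichain, we contract the graph in stages. At the start of a
stage, every non-empty set avoiding the terminals has at least $d$ boundary
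edges. At its end, every such set has at least $1.1d$. Each bond survives the
stage with probability at least $2^{-O((K/d)\log(dh))}$, where $h$ bounds the
chain lengths at this scale. Once $d>K$, at most one bond is left. The losses
of all stages add up to $O(\Lambda)$.

The difficulty within a stage is that sets with about $d$ boundary edges can
be arbitrarily large and deeply nested. Recursing into such a set has a cost,
even if it contains almost the whole cut. The key step is
Lemma~\ref{lem:core}, which shows that guessing one of $O(d)$ vertices destroys
all sets that contain almost the whole cut. Every recursive call then leaves
$\Omega(d)$ cut edges behind, and these pay for the call.

In a digraph, a transplant must also preserve minimality of the cut, which is
a reachability condition. Recording it directly would cost a factor $2^b$ and
make the series diverge. We use balance to reduce this factor to
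$2^{O(\sqrt b\log b)}$.

\subsection{Related work}

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Reference & Setting & Constraint & Bound\\
\midrule
\cite{Marx,Book} & graphs and digraphs & none & $4^k$\\
\cite{JKW} & graphs, vertex cuts & connected, $\mathcal H$-free & $2^{O_{\mathcal H}(k)}$\\
\cite{Kenig} & graphs, vertex cuts & terminals stay connected & $2^{O(k^2\log k)}$\\
\cite{BJORS} & balanced digraphs & hereditary CMSO & not explicit\\
This paper & balanced digraphs & arbitrary & $2^{O(\Lambda)}$, tight\\
\bottomrule
\end{tabular}
\caption{Bounds on constrained important cuts.}\label{tab}
\end{table}

\noindent\textbf{Constrained cuts.}
Table~\ref{tab} lists the closest bounds. Exchanging part of a chip across a
small boundary is the idea behind the crossing reduction of~\cite{BJORS}.
Jansen, de~Kroon and W\l{}odarczyk~\cite{JKW} and Kenig~\cite{Kenig} treat
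particular constraints for vertex cuts, and also give enumeration algorithms.
Our theorem concerns arc and edge cuts and does not imply their results.
Galby, Sharma and van der Steenhoven~\cite{GSS} carry treewidth reduction and
recursive understanding over to Eulerian digraphs.

\medskip\noindent\textbf{Minimal cutsets in percolation.}
Easo, Severo and Tassion~\cite{EST} study exponential bounds on the number of
minimal cutsets. Hartarsky, Severo and Teixeira~\cite{HST} control minimal
cutsets by a randomized contraction process, under a summability condition on
the isoperimetric profile. That is the precedent for contracting with summable
losses. An isoperimetric profile limits the number of vertices in a set with
small boundary. We have no such limit, and can bound only chains of traces.

\medskip\noindent\textbf{Near-minimum cuts.}
Random contraction and the use of tree packings to count cuts go back to
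Karger~\cite{Karger93,Karger00}. The three-set inequality below comes from the
theory of near-minimum cuts of Bencz\'ur and Goemans~\cite{BG}. Lokshtanov and
Marx~\cite{LM} uncross sets of small boundary into a partition, as we do in
Lemma~\ref{lem:small}.

\subsection{Organization}

Section~\ref{sec:bonds} proves the counting theorem for bonds, and
Section~\ref{sec:chips} deduces Theorem~\ref{thm:main}.
Sections~\ref{sec:examples} and~\ref{sec:lower} prove
Corollary~\ref{cor:examples} and Theorem~\ref{thm:lower}. Two routine
probability estimates are proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Digraphs.}
We write $\partial X=\partial^+X\cup\partial^-X$, and $N^+(X)$ for the set of
heads of arcs in $\partial^+X$. Suppose that
$S\subseteq Z\subseteq V(D)\setminus T$ and that $Z$ is reachable from $S$ in
$D[Z]$. Then $Z$ is strict if and only if every vertex of $N^+(Z)$ reaches $T$
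in $D-Z$~\cite{BJORS}. The \emph{excess} $\exc(v)$ is the outdegree of $v$
minus its indegree. Applying $\alpha$-balance to the vertices of positive
excess, and to those of negative excess, gives $\sum_v|\exc(v)|\le2\alpha$.

\paragraph{Rooted graphs.}
A \emph{rooted graph} $G$ is a finite loopless undirected multigraph with two
distinct roots $s,t$. An \emph{inner set} is a non-empty vertex set containing
no root. The graph is \emph{$d$-attached} if $|\partial U|\ge d$ for every inner
set $U$. We write $B(U)$ for the set of vertices of $U$ incident with
$\partial U$. For $A\subseteq U$, let $e_U(A)$ be the number of edges between
$A$ and $U\setminus A$. A set $Z$ \emph{splits} $U$ if
$\emptyset\ne Z\cap U\ne U$. An edge is \emph{inside} $U$ if both its ends are
in $U$.

A \emph{bond} is a set $Z$ with $s\in Z$ and $t\notin Z$ such that $G[Z]$ and
$G-Z$ are connected. Its \emph{size} is $|\partial Z|$. Let $\PP$ be a
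partition of $V(G)$ with $s$ and $t$ in different blocks. The graph $G/\PP$ is
obtained by identifying each block to a vertex and deleting loops. A bond
\emph{survives} if it is a union of blocks. It is then a bond of the same size
in $G/\PP$.

\paragraph{Standard facts.}
The following inequalities can be checked one edge at a time:
\begin{align}
|\partial X|+|\partial Y|&\ge|\partial(X\cap Y)|+|\partial(X\cup Y)|,\label{eq:sub}\\
|\partial X|+|\partial Y|&\ge|\partial(X\setminus Y)|+|\partial(Y\setminus X)|,\label{eq:posi}\\
\sum_{i=1}^3|\partial Y_i|&\ge|\partial(Y_1\cup Y_2\cup Y_3)|
 +\sum_{i=1}^3\Bigl|\partial\Bigl(\bigcap_{i'\ne i}Y_{i'}\setminus Y_i\Bigr)\Bigr|.\label{eq:three}
\end{align}
A finite poset whose chains have at most $h$ elements is a union of $h$
antichains (Mirsky). A $2\kappa$-edge-connected multigraph has $\kappa$
edge-disjoint spanning trees (Tutte and Nash-Williams).

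\section{Counting bonds of bounded height}\label{sec:bonds}

Let $U$ be an inner set. For $A,A'\subseteq U$, write $A\prec_UA'$ if
$A\subsetneq A'$ and some set $X$ satisfies $A\subseteq X\subseteq A'$ and
$e_U(X)\le2|\partial U|$. This is a strict partial order.

\begin{definition}[Height]
Let $h\colon\mathbb N\to\mathbb N$ be non-decreasing. A family $\F$ of bonds
\emph{has height $h$} if, for every inner set $U$ and every $j$, all
$\prec_U$-chains in
\[
\F_{U,j}=\{Z\cap U: Z\in\F,\ e_U(Z\cap U)=j\}
\]
have at most $h(|\partial U|)$ elements.
\end{definition}

Height $h$ is inherited by subfamilies. It is also inherited by the survivors
in $G/\PP$, since an inner set of $G/\PP$ lifts to an inner set of $G$ with the
same boundary and the same relevant values of $e_U$.

\begin{theorem}\label{thm:bonds}
An inclusion antichain of bonds of size $K$ that has height $h$ has at most
$2^{O(K\sum_{b\le2K}\log(2h(b))/b^2)}$ members.
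\end{theorem}

Until Section~\ref{sec:sum}, $d\ge1$ is an integer and $G$ is $d$-attached. An
inner set $U$ is \emph{small} if $|\partial U|<1.1d$.

\subsection{Small sets}

\begin{lemma}\label{lem:small}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item Let $U$ be inner with $|\partial U|<(1+\eta)d$. Then
$e_U(A)>(1-\eta)d/2$ whenever $\emptyset\ne A\subsetneq U$. Also
$|\partial P\setminus\partial U|>(1-\eta)d/2$ for every inner set $P$ disjoint
from $U$.
\item The intersection of a non-empty family of small sets is the intersection
of at most two of them. It has fewer than $1.2d$ boundary edges.
\item The non-root vertices can be partitioned into parts, each a small set or
a singleton, so that every small set meets at most three parts.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use the identities
\[
|\partial A|+|\partial(U\setminus A)|=|\partial U|+2e_U(A),\qquad
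|\partial P|+|\partial(P\cup U)|=|\partial U|+2|\partial P\setminus\partial U|.
\]
Both left sides are at least $2d$.

For (b), take a minimal subfamily with the same intersection. If it contains
three sets, then the four sets on the right of~\eqref{eq:three} are inner. This
gives $3.3d>4d$, a contradiction. The boundary bound follows
from~\eqref{eq:sub}.

For (c), take a partition into small sets and singletons with as few parts as
possible. Suppose that some small set contains two parts, and let $Y$ be a
minimal such set. If $Y$ splits a part $U$, then $U$ is small, while
$Y\setminus U$ is not small by minimality. By~\eqref{eq:posi}, $U\setminus Y$
is small. Replace the parts contained in $Y$ by $Y$, and each split part $U$ by
$U\setminus Y$. The new partition has fewer parts, a contradiction. Thus a
small set contains at most one part. It splits at most two, because by (a) each
split part contains more than $0.45d$ of its boundary edges.
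\end{proof}

\subsection{Cores}

A small set $Y$ \emph{traps} a bond $Z$ if $Z$ splits $Y$ and fewer than $0.1d$
edges of $\partial Z$ are not inside $Y$. If some small set traps $Z$, then the
\emph{core} of $Z$ is the intersection of all small sets that trap it.

Let $C$ be the core of $Z$. By Lemma~\ref{lem:small}(b), $|\partial C|<1.2d$,
and fewer than $0.2d$ edges of $\partial Z$ are not inside $C$. By
Lemma~\ref{lem:small}(a), $|\partial Z|>0.45d$. Hence $Z$ splits $C$. In
particular $C$ is inner, and $G[C]$ is connected by Lemma~\ref{lem:small}(a).

Call a family of bonds \emph{flat} if it has no members $Z\subsetneq Z'$ for
which some set $X$ satisfies $Z\subseteq X\subseteq Z'$ and
$|\partial X|\le2d$. Antichains are flat.

\begin{lemma}[Hitting the cores]\label{lem:core}
For every flat family $\F$ of bonds, some set $M$ of at most $3d$ non-root
vertices meets the core of every member of $\F$ that has a core.
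\end{lemma}

\begin{proof}
If no member has a core, take $M=\emptyset$. Otherwise choose $Z_0\in\F$ with a
smallest core $C_0$. Mark the edges of $\partial C_0$, and the edges of
$\partial Z_0$ that are not inside $C_0$. Fewer than $1.4d$ edges are marked.
Let $M$ be the set of their non-root ends.

Suppose that $Z\in\F$ has a core $C$ disjoint from $M$. Then $C\ne C_0$, so
$C\not\subseteq C_0$ by the choice of $C_0$. Since $G[C]$ is connected and
contains no edge of $\partial C_0$, we have $C\cap C_0=\emptyset$. In
particular $Z\ne Z_0$.

No edge of $\partial Z_0$ is incident with $C$, as it would be marked. So $C$
and all its neighbors lie on one side of $Z_0$. Exchanging the roots and
complementing all bonds if necessary, assume that they lie in $Z_0$. The bond
$Z$ does not split $C_0$, since otherwise more than $0.4d$ edges of
$\partial Z$ would be inside $C_0$. Finally,
\begin{equation}\label{eq:thin}
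\text{fewer than $0.4d$ edges of $\partial Z\cup\partial Z_0$ have an end
outside $C\cup C_0$.}
\end{equation}

\emph{Case 1: $C_0\cap Z=\emptyset$.} The set $P=Z\setminus Z_0$ contains no
root and is disjoint from $C\cup C_0$, and
$\partial P\subseteq\partial Z\cup\partial Z_0$. By~\eqref{eq:thin} and
$d$-attachment, $P$ is empty. Hence $Z\subseteq Z\cup C\subseteq Z_0$. Since
$|\partial(Z\cup C)|<1.4d$, this contradicts flatness.

\emph{Case 2: $C_0\subseteq Z$.} Put $P=Z_0\setminus(Z\cup C)$. Take a path in
$G-Z$ from $C\setminus Z$ to $t$. Its first vertex outside $C$ is a neighbor of
$C$, so it lies in $P$. Thus $P$ is an inner set disjoint from $C\cup C_0$.
Every edge of $\partial P\setminus\partial C$ belongs to
$\partial Z\cup\partial Z_0$. By~\eqref{eq:thin} there are fewer than $0.4d$
such edges. This contradicts Lemma~\ref{lem:small}(a) applied to $C$ with
$\eta=0.2$.
\end{proof}

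\subsection{Two random choices}

The proofs of the next two lemmas are in Appendix~\ref{app}.

\begin{lemma}[Guessing a trace]\label{lem:trace}
Let $U$ be small. There is a random subset of $B(U)$ that equals each
$\sigma\subseteq B(U)$ with probability at least
$\frac1{4d}(5d)^{-5\lambda(\sigma)/d}$, where
$\lambda(\sigma)=\min\{e_U(A):A\subseteq U,\ A\cap B(U)=\sigma\}$.
\end{lemma}

\begin{lemma}[Three contraction rounds]\label{lem:rounds}
Every $d$-attached rooted graph has a random partition with the following
properties. The roots are in different blocks, and every block without a root
has at least eight vertices. Each bond of size $m$ survives with probability at
least $(2d)^{-12m/d}$.
\end{lemma}

\subsection{One stage of contraction}

Put $h_d=h(\lfloor1.1d\rfloor)$.

\begin{lemma}\label{lem:stage}
Let $\F$ be a flat family of bonds of size $j\ge d$ that has height $h$. There
is a random partition $\PP$ such that $G/\PP$ is always $1.1d$-attached and
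each member of $\F$ survives with probability at least $(2dh_d)^{-O(j/d)}$.
\end{lemma}

\begin{proof}
We describe a recursive procedure. Its input is a $d$-attached graph and a flat
family of height $h$ whose members have a common size $j$. The family may be
empty, and recursive calls may have $j<d$.

\medskip\noindent\emph{Step 1: Destroying traps.}
Take $M$ from Lemma~\ref{lem:core}. Choose uniformly among $2|M|+1\le7d$
options: identify one vertex of $M$ with $s$, identify one with $t$, or do
nothing. Let $G_1$ be the resulting graph, and restrict $\F$ to its survivors.

\medskip\noindent\emph{Step 2: Processing the parts.}
Apply Lemma~\ref{lem:small}(c) to $G_1$. A singleton part is its own
\emph{anchor}. For each other part $U$, independently, choose
\begin{enumerate}[label=(\roman*)]
\item an integer $j'\in\{1,\dots,j-1\}$, where each value has probability at
least $1/(4\min\{j',j-j'\}^2)$;
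\item a set $\sigma\subseteq B(U)$, as in Lemma~\ref{lem:trace};
\item one class, uniformly, from a fixed partition of $\F_{U,j'}$ into $h_d$
possibly empty $\prec_U$-antichains.
\end{enumerate}
The probabilities in (i) sum to less than one, so this choice is possible. If
$j\le1$ or $\sigma\in\{\emptyset,B(U)\}$, make $U$ a single block and call it
the anchor of $U$.

Otherwise form a rooted graph from $G_1[U]$ by identifying $\sigma$ to its root
$s$ and $B(U)\setminus\sigma$ to its root $t$. Its inner sets have the same
boundaries and induced subgraphs as in $G_1$, so it is $d$-attached. Take the
sets $A$ in the chosen class with $A\cap B(U)=\sigma$. They are bonds of size
$j'$ in the new graph, because a path from a vertex of $U$ to an old root
leaves $U$ through $B(U)$. This family has height $h$. It is flat because
$2d\le2|\partial U|$. Call the procedure on it, and partition $U$ as the call
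prescribes. The two blocks containing the new roots are the anchors of $U$. The
new graph has fewer non-root vertices, so the recursion terminates.

\medskip\noindent\emph{Step 3: Merging anchors.}
Form a rooted graph $H$ whose vertices are $s$, $t$ and the anchors. Each edge
of $G_1$ that is not inside a part gives an edge of $H$, since its ends are
roots or lie in anchors. If a part has two anchors, join them by $d$ parallel
edges.

The graph $H$ is $d$-attached. Indeed, an inner set of $H$ either separates the
two anchors of some part, or has the same boundary as a union of parts in
$G_1$. Merge anchors and roots according to Lemma~\ref{lem:rounds} applied to
$H$. Output the partition generated by the three steps.

\medskip\noindent\emph{The output is $1.1d$-attached.}
We use induction on the recursion. Suppose that a small set $Y$ of $G_1$ is a
union of output blocks. It meets at most three parts, so it contains at most
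six anchors. By Step~3 it contains none. Let $U$ be a part that it meets. Then
$Y\cap U$ avoids $B(U)$, so $\partial(Y\cap U)\subseteq\partial Y$. Moreover,
$Y\cap U$ is a union of non-root blocks of the recursive call on $U$. By
induction $|\partial(Y\cap U)|\ge1.1d$, a contradiction.

\medskip\noindent\emph{The correct choices for a bond.}
Fix $Z\in\F$. If $Z$ has a core, the correct option in Step~1 takes a fixed
vertex of $M$ in the core and identifies it with the root on its side of $Z$.
Otherwise the correct option is to do nothing. In either case no small set of
$G_1$ traps $Z$.

Choices in a part that $Z$ does not split cannot harm $Z$. If $Z$ splits a part
$U$, then $j'=e_U(Z\cap U)$ satisfies
\begin{equation}\label{eq:peel}
j'>0.45d\qquad\text{and}\qquad j-j'\ge0.1d.
\end{equation}
The first inequality is Lemma~\ref{lem:small}(a), and the second holds because
$U$ does not trap $Z$. The correct choices in $U$ are this $j'$, the set
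$\sigma=Z\cap B(U)$, and the class containing $Z\cap U$. Since $Z$ is a bond,
$\sigma$ is neither empty nor all of $B(U)$. We continue recursively with
$Z\cap U$.

The correct choices define a fixed tree of calls. For a call $x$, let $j_x$ be
the size of its bonds, $c_x$ its number of children, and
$r_x=j_x-\sum_{y\text{ child of }x}j_y$. Thus $\sum_xr_x=j$.
By~\eqref{eq:peel} and $j\ge d$, every call with at most one child has
$r_x\ge0.1d$. The tree therefore has at most $20j/d$ calls.

Let $\lambda_x$ be the size of a minimum $s$-$t$ cut in the graph of call $x$.
For a non-initial call, this is the value $\lambda(\sigma)$ in the choice that
created it. Adding all split parts to the bond gives an $s$-$t$ cut, so
\begin{equation}\label{eq:lambda}
\lambda_x\le r_x+1.1d\,c_x.
\end{equation}

Suppose that the choices at $x$ are correct and that the bond survives all
child calls. It then induces a bond of $H$ of size $r_x+dc_x$. To see
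connectivity, note that two vertices of $B(U)$ on the same side lie in equal or
adjacent anchors on that side. Whatever happened in the other parts, the bond
survives Step~3 with probability at least $(2d)^{-12(r_x/d+c_x)}$.

\medskip\noindent\emph{The survival probability.}
Multiply these conditional probabilities over the tree, and
use~\eqref{eq:lambda} for the choices of $\sigma$. We obtain
\[
-\log\Pr[Z\text{ survives}]\le
O(\log(2dh_d))\sum_x\Bigl(1+c_x+\frac{r_x}d\Bigr)
+2\sum_{x}\ \sum_{y\text{ child of }x}\log\min\{j_y,j_x-j_y\}.
\]
The first term is $O((j/d)\log(2dh_d))$.

For the second, call a child $y$ of $x$ \emph{light} if $j_y\le j_x/2$. At most
one child $y$ of $x$ is not light, and it satisfies
\[
\log(j_x-j_y)\le\log(1+r_x)+\sum_{y'\text{ light child of }x}\log(1+j_{y'}).
\]
Since $\log(1+r_x)\le\log d+2r_x/d$, it remains to bound the sum of
$\log(1+j_y)$ over all light calls. Put $a=0.45d$. Among the light calls with
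$2^ia\le j_y<2^{i+1}a$, none is a descendant of another. They count disjoint
sets of edges of $\partial Z$, so there are at most $j/(2^ia)$ of them. The sum
is therefore at most
\[
\sum_{i\ge0}\frac{j}{2^ia}\log(1+2^{i+1}a)=O\Bigl(\frac jd\log(2d)\Bigr).\qedhere
\]
\end{proof}

\subsection{Summing over the stages}\label{sec:sum}

\begin{proof}[Proof of Theorem~\ref{thm:bonds}]
Let $\F$ be the antichain, and assume that it is non-empty. Every vertex then
has a path to a root, so $G$ is $1$-attached. Start with $d=1$. While $d\le K$,
apply Lemma~\ref{lem:stage}. By averaging, some outcome preserves at least a
$(2dh_d)^{-O(K/d)}$ fraction of the family. Pass to that contraction and its
survivors, and replace $d$ by $\lceil1.1d\rceil$.

At the end $d>K$. If two members $Z,Z'$ remained, then $Z\setminus Z'$ and
$Z'\setminus Z$ would be inner sets, and~\eqref{eq:posi} would give $2K\ge2d$.
So one member remains, and
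\[
\log|\F|=O\Bigl(K\sum_d\frac{\log d+\log(2h_d)}{d}\Bigr),
\]
where $d$ ranges over the stages. The sum of the terms $(\log d)/d$ is $O(1)$.
Also
\[
\frac{\log(2h_d)}d\le5\sum_{b=\lfloor1.1d\rfloor}^{2d}\frac{\log(2h(b))}{b^2},
\]
and each $b\le2K$ occurs for at most eight stages. The theorem follows.
\end{proof}

\section{Important chips in balanced digraphs}\label{sec:chips}

\subsection{Reachability across nested cuts}

Let $R$ be a multidigraph with a set $J$ of \emph{exits}. For a vertex set $X$
disjoint from $J$ and a vertex $v\notin X$, let $\rho_X(v)$ be the set of exits
reachable from $v$ in $R-X$. Let $\RR(X)$ be the family of all unions of sets
$\rho_X(v)$ with $v\in N^+(X)$, including the empty union.

If $X\subseteq X'$ and $X'\cap J=\emptyset$, then $\RR(X)\subseteq\RR(X')$.
Indeed, for $v\in N^+(X)$, the set $\rho_X(v)$ is the union of the sets
$\rho_{X'}(v')$ over all $v'\in N^+(X')$ reachable from $v$ in $R-X$. To see
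this, prepend an arc from $X$ to a path from $v$ to an exit, and take the
vertex following its last visit to $X'$.

\begin{lemma}\label{lem:strip}
Let $X_1\subseteq\dots\subseteq X_m$ be disjoint from $J$. Suppose that
$|J|\le w$, that $|\partial X_i|\le w$ for all $i$, and that every vertex of
$X_m\setminus X_1$ has excess zero. Then the sequence $\RR(X_i)$ takes at most
$2^{O(\sqrt w\log(2w))}$ distinct values.
\end{lemma}

\begin{proof}
Let $\Phi(w)\le2^w$ be the largest possible number of values. Take an extremal
example and discard repetitions, so that $m=\Phi(w)$. Write
$\rho_i=\rho_{X_i}$ and $\RR_i=\RR(X_i)$. We show that if $m\ge2^{\sqrt w+5}$,
then
\begin{equation}\label{eq:rec}
m\le48w^3\,\Phi(w')\qquad\text{for some }1\le w'\le w-\sqrt w.
\end{equation}
This reduces $\sqrt w$ by at least $1/2$. Applying it at most $2\sqrt w$ times
proves the lemma.

\medskip\noindent\emph{Finding an interval with many strands.}
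For $2\le i\le m/2$, choose $v_i\in N^+(X_i)$ with
$\rho_i(v_i)\notin\RR_{i-1}$. The sets $\rho_i(v_i)$ are distinct. Let
$\Omega_i$ be the set of vertices reachable from $v_i$ in $R-X_i$. An arc
leaving $\Omega_i\cap X_m$ enters $X_i$ or leaves $X_m$, so there are at most
$2w$ such arcs. All vertices of this set have excess zero, and hence
$|\partial(\Omega_i\cap X_m)|\le4w$.

Put $L=\lfloor m/(16w)\rfloor$. In $[\lfloor m/2\rfloor,m]$, take $8w$
consecutive intervals $[p,q]$ with $q-p=L$. Their sets $X_q\setminus X_p$ are
disjoint. Call $i$ \emph{free} for an interval if no arc of
$\partial(\Omega_i\cap X_m)$ has both ends in $X_q\setminus X_p$. Each $i$ is
free for at least half the intervals. Fix an interval $[p,q]$ with at least
$m/8$ free indices.

A \emph{piece} is a weak component of $R[X_q\setminus X_p]$. A \emph{jump} is
an arc from $X_p$ to $V(R)\setminus X_q$. A \emph{strand} is a jump, or a piece
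adjacent both to $X_p$ and to $V(R)\setminus X_q$. Let $c$ be the number of
strands.

For a free index $i$, every piece is contained in $\Omega_i$ or disjoint from
it. Moreover, $\rho_i(v_i)$ is the union of the sets $\rho_p(u)$ over the
vertices $u\in\Omega_i$ that lie in a strand piece or are heads of jumps. One
inclusion is immediate. For the other, prepend an arc from $X_i$ to a path from
$v_i$ to an exit, and consider what follows its last visit to $X_p$. Thus one
bit per strand determines $\rho_i(v_i)$. It follows that $2^c\ge m/8$, so
$c\ge\sqrt w+2$.

Each strand contributes its own arc to every $\partial X_i$ with
$p\le i\le q$. Hence $c\le w$, and at most $w'=w-c+1$ arcs of such a
$\partial X_i$ are incident with any one piece.

\medskip\noindent\emph{Recursing on the pieces.}
At most $w$ pieces $C$ have an arc directed to $V(R)\setminus X_q$. For each,
form a digraph from $C$ and all arcs incident with it. Identify their ends in
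$X_p$ to one vertex $o$, and give each arc its own copy of any end outside
$X_q$. The exits are those copies that are heads. The sets
$\{o\}\cup(X_i\cap C)$, for $p\le i\le q$, satisfy the hypotheses with $w'$.
Let $\RR_i^C$ be their families. Each of these sequences changes fewer than
$\Phi(w')$ times.

For an arc $f\in\partial^+X_q$, the set $\rho_i(\operatorname{head}f)$ shrinks
as $i$ goes from $p$ to $q$. Altogether these sets change at most $w^2$ times.

Together, these sets and the families $\RR_i^C$ determine $\RR_i$. Indeed,
split each path at its first arc leaving $X_q$. This shows that $\RR_i$ is
generated under unions by the sets $\rho_i(\operatorname{head}f)$ for jumps
$f$, and by the images of the members of the families $\RR_i^C$ when each exit,
corresponding to an arc $f$, is replaced by $\rho_i(\operatorname{head}f)$.
Since $\RR_i$ changes at every step, $L\le w^2+w\Phi(w')$. As $m<16w(L+1)$,
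this gives~\eqref{eq:rec}.
\end{proof}

\subsection{From chips to bonds}

Fix $D,S,T,\pi,k$ as in Theorem~\ref{thm:main}. Construct a rooted graph $G$ as
follows. Forget the directions of the arcs, keeping multiplicities. Identify
$S$ to $s$ and $T$ to $t$, and delete loops. Join each non-root vertex $v$ to
$t$ by $|\exc(v)|$ additional edges. Finally, delete all components that
contain no root. No chip meets a deleted component.

\begin{lemma}\label{lem:chipbond}
Every chip $Z$ is a bond of $G$ of size at most $K=2k+3\alpha$.
\end{lemma}

\begin{proof}
The graph $G[Z]$ is connected by reachability. Suppose that a component $P$ of
$G-Z$ does not contain $t$. All its vertices have excess zero, so equally many
arcs of $D$ enter and leave $P$. An entering arc would come from $Z$, and its
head could not reach $T$ in $D-Z$. By strictness there is no such arc. Hence
$P$ is a component of $G$ without a root, which is impossible. The size of $Z$
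is at most $k+(k+\alpha)+2\alpha$.
\end{proof}

\begin{lemma}\label{lem:height}
The important chips have height $h$ in $G$, where
$h(b)=2^{O(\sqrt b\log(2b))}\,\ell(b)$.
\end{lemma}

\begin{proof}
Let $U$ be an inner set, and put $b=|\partial_GU|$ and $B=B(U)$. At most $b$
arcs of $D$ enter or leave $U$. The set $B$ has at most $b$ vertices and
contains the interface of $U$. Every vertex of $U\setminus B$ has excess zero
in $D[U]$.

Let $Z_1,\dots,Z_m$ be important chips whose traces $A_i=Z_i\cap U$ form a
$\prec_U$-chain, in this order, and have the same value $e_U(A_i)$. Choose
$X_i$ with $A_i\subseteq X_i\subseteq A_{i+1}$ and $e_U(X_i)\le2b$.

The sets $A_i\cap B$ increase. At the cost of a factor $b+1$ in $m$, we
restrict to a run of consecutive indices on which they all equal one set $I$.
Use the preceding notation with $R=D[U]$ and exits $J=B\setminus I$. The sets
$\rho_{A_i}(x)$ with $x\in J$ shrink, and change at most $b^2$ times in total.
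Lemma~\ref{lem:strip} applies to the sets $X_i$ with $w=2b$. Since they
interlace the sets $A_i$, the family $\RR(A_i)$ changes at most $2\Phi(2b)$
times. At the cost of a further factor $b^2+2\Phi(2b)+1$, we restrict to a run
on which all these data are constant.

We claim that this run is a $b$-ladder, which proves the lemma. Fix $i<i'$ in
the run, and put $Z'=Z_i\cup A_{i'}$. It suffices to show that $Z'$ is a strict
reachability set with $|\partial^+Z'|=|\partial^+Z_i|$. Since
$Z'\supsetneq Z_i$ and $Z_i$ is important, $Z'$ must then violate $\pi$.

\medskip\noindent\emph{Cut size.}
The sets $Z'$ and $Z_i$ agree outside $U$ and on $B$. An arc that is not inside
$U$ therefore leaves one of them if and only if it leaves the other. In $D[U]$,
the number of arcs leaving $A_i$ plus the number entering it is $e_U(A_i)$.
Their difference is the total excess of $I$ in $D[U]$. Both quantities are the
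same for $A_{i'}$, so equally many arcs of $D[U]$ leave $A_i$ and $A_{i'}$.

\medskip\noindent\emph{Reachability.}
Each vertex of $A_{i'}$ is the end of a path from $S$ in $D[Z_{i'}]$. The last
entry of this path into $U$ is at a vertex of $I\subseteq Z_i$. Thus all of
$Z'$ is reachable from $S$ in $D[Z']$.

\medskip\noindent\emph{Strictness.}
Suppose that a vertex $y\in J\cup(V(D)\setminus U)$ reaches $T$ in $D-Z_i$.
Every maximal segment of its path within $U$ starts and ends in $J$. Since
$\rho_{A_i}=\rho_{A_{i'}}$ on $J$, each segment can be rerouted in
$D[U]-A_{i'}$. So $y$ also reaches $T$ in $D-Z'$. This covers the heads of all
arcs that leave $Z'$ and are not inside $U$.

Now let $v$ be the head of an arc inside $U$ that leaves $A_{i'}$. The set
$\rho_{A_{i'}}(v)$ is non-empty by strictness of $Z_{i'}$, and it belongs to
$\RR(A_{i'})=\RR(A_i)$. Hence it contains $\rho_{A_i}(v')$ for the head $v'$ of
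some arc inside $U$ that leaves $A_i$. By strictness of $Z_i$, some
$y\in\rho_{A_i}(v')$ reaches $T$ in $D-Z_i$. In $D-Z'$, the vertex $v$ reaches
$y$ and $y$ reaches $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Group the important chips by $|\partial^+Z|$ and by their size in $G$. There
are at most $(k+1)(K+1)$ groups. Each is an antichain by importance, and
consists of bonds of one size at most $K$ by Lemma~\ref{lem:chipbond}. Apply
Theorem~\ref{thm:bonds} to each group, with $h$ from Lemma~\ref{lem:height}.
Since $\sum_b\sqrt b\log(2b)/b^2$ converges and $\Lambda\ge K$, the total is
$2^{O(\Lambda)}$.
\end{proof}

\section{Application: bounds for specific constraints}\label{sec:examples}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Fix a $b$-ladder of length $m$. Put $A_i=Z_i\cap U$, and let $I$ be the common
intersection of these sets with the interface. We bound $m$ in each case.
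Theorem~\ref{thm:main} then gives the result.

\emph{CMSO sentences.} Regard $D[A_i]$ as a digraph with boundary $I$. For
$i<i'$, gluing to $D[(Z_i\setminus U)\cup I]$ distinguishes $D[A_i]$ from
$D[A_{i'}]$. Hence $m\le r_\pi(b)$.

\emph{Bounded degree.} For $x\in I$, let $t_x$ be the number of its neighbors
outside $U$, and let $d_i(x)$ be the number in $A_i$. Only a vertex $x\in I$
can have degree above $\Delta$ in $Z_i\cup A_{i+1}$. For such a vertex,
$d_{i+1}(x)>\max\{d_i(x),\Delta-t_x\}$. Thus
$\sum_{x\in I}\max\{d_i(x),\Delta-t_x\}$ increases strictly with $i$. Its range
has length at most $\sum_xt_x\le b$, so $m\le b+1$.

\emph{Forbidden cycles.} Record the triples $(x,y,\varepsilon)$ with $x,y\in I$
for which $A_i$ contains an $x$-$y$ walk of parity $\varepsilon$. Use directed
walks for the two directed properties and undirected walks for the other two. A
forbidden cycle in $Z_i\cup A_{i+1}$ must leave $U$. If the records of $A_i$
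and $A_{i+1}$ were equal, rerouting its segments within $U$ would give a closed
walk in $Z_i$ of the same parity that uses the same edges outside $U$ once
each. This walk would contain a forbidden cycle. The records therefore grow
strictly, and $m\le2b^2+1$.

\emph{Forbidden induced subdigraphs.} For each $H\in\mathcal H$ and
$P\subseteq V(H)$, record every partial map from $P$ to $I$ that extends to an
induced embedding of $H[P]$ in $D[A_i]$ with the remaining vertices mapped
outside $I$. If the records of $A_i$ and $A_{i+1}$ were equal, a copy of $H$ in
$Z_i\cup A_{i+1}$ would give one in $Z_i$. So the records grow strictly, and
$m\le1+\sum_{H\in\mathcal H}(b+2)^{|V(H)|}$.

\emph{Odd cycle transversals.} A digraph has no directed odd cycle if and only
if its vertices can be given real levels and two colors so that each arc either
raises the level, or keeps the level and changes the color. This follows by
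ordering the strong components, each of which is bipartite. Fix a transversal,
levels and colors for each $Z_i$. Record the number of deleted arcs inside $U$,
the colors on $I$, and the weak order of the levels on $I$. If $Z_i$ and
$Z_{i'}$ had equal records for $i<i'$, we could rescale the levels of $A_{i'}$
monotonically to agree with those of $Z_i$ on $I$. The two certificates would
then combine into one for $Z_i\cup A_{i'}$. Hence $m\le(p+1)(2b)^b$.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $w=1,2,4,\dots,k$, we define a graph $G_w$ with a source, a sink, and a
family of \emph{good} sets. The graph $G_1$ is an edge, and its only good set
consists of the source.

For $w\ge2$, put $n_w=f(w)+1$. The graph $G_w$ has two branches from its source
to its sink, each a series composition of $n_w$ copies of $G_{w/2}$. The
$2f(w)$ vertices shared by consecutive copies are its \emph{junctions}. To form
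a good set, choose an index $i\in\{1,\dots,n_w\}$. In the first branch, take
the copies before position $i$ and a good set of the copy at position $i$. In
the second branch, do the same at position $n_w+1-i$.

By induction, $G_w$ has $w$ edge-disjoint source-sink paths, and its good sets
are bonds of size $w$. They form an antichain, because changing an index
advances one branch and retracts the other. Their number satisfies
$N_w=n_wN_{w/2}^2$.

Replace each edge of $G_k$ by two opposite arcs, and let $\pi$ be the family of
good sets. The digraph is Eulerian, and every good set is an important chip.
With $w$ ranging over $2,4,\dots,k$, we have
\[
\log N_k=k\sum_w\frac{\log n_w}{w}\ge\frac k{10}\sum_{b\ge1}\frac{\log(2f(b))}{b^2}.
\]
For the inequality, use $\log(2f(w))\le2\log n_w$. The terms with $w/2<b\le w$
contribute at most $4(\log n_w)/w$. The term $b=1$ contributes at most
$4(\log n_2)/2$, and the terms with $b>k$ at most $2(\log n_k)/k$.

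It remains to bound the length $m$ of a $b$-ladder $U,Z_1,\dots,Z_m$. For
$i<m$, choose $u\in U\cap(Z_{i+1}\setminus Z_i)$. Descend through the nested
copies containing $u$ until $Z_i$ and $Z_{i+1}$ first choose different indices,
say in a copy $g$ of $G_w$.

In the branch of $g$ that contains $u$, the difference $Z_{i+1}\setminus Z_i$
is connected and contains a junction $x_i$ of $g$. This difference avoids the
interface of $U$, so $x_i\in U$. The other branch has a junction in
$Z_i\setminus Z_{i+1}$, which must lie outside $U$. The two junctions are
joined by $w/2$ edge-disjoint paths in $g$. Thus $g$ contains at least $w$ arcs
of $\partial U$.

It follows that $w\le b$, and that at most $b/w$ copies of $G_w$ occur in this
way. The junctions $x_i$ are distinct, since the traces on $U$ increase. Hence
\[
m\le1+\sum_{w\le b}\frac bw\cdot2f(w)\le3bf(b).\qedhere
\]
\end{proof}

The constraint in this construction is tailored to the digraph and is not
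hereditary. For hereditary first-order properties, the bound is attained in at
least two regimes. Binary trees give $2^{\Omega(k)}$ important chips for the
trivial property. The property of having at most $m$ vertices has
$\ell(b)\le m+1$, and it gives $\binom{m+k-2}{k-1}$ important chips on $k$ long
internally disjoint bidirected $s$-$t$ paths. For $k\ge2$ and $m\ge k^2$, this
is $m^{\Omega(k)}$, matching the upper bound $m^{O(k)}$.

\section{Concluding remarks}

Theorems~\ref{thm:main} and~\ref{thm:lower} determine the worst-case number of
important chips in Eulerian digraphs in terms of $k$ and the ladder lengths, up
to the constant in the exponent. They leave the following questions open.

\begin{enumerate}
\item \textbf{Enumeration.} Our contraction procedure consults the family that
it counts, so it does not speed up the enumeration algorithms of~\cite{BJORS}.
For the properties in Corollary~\ref{cor:examples}(2)--(4), can the important
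chips be listed in time $2^{O(K)}n^{O(1)}$, with constants depending on the
property?
\item \textbf{Vertex separators.} Section~\ref{sec:bonds} uses the structure of
near-minimum edge cuts. Does the same bound hold for vertex chips in undirected
graphs?
\item \textbf{Constants and balance.} We have not optimized the constant in the
exponent, and our lower bound has $\alpha=0$. What is the right dependence on
$\alpha$ when it is much larger than $k$?
\end{enumerate}

\appendix
\section{Deferred proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
Put $B=B(U)$ and $\kappa=\lceil0.45d\rceil\le d$. By
Lemma~\ref{lem:small}(a), $G[U]$ is $\kappa$-edge-connected. Doubling its edges
and applying the tree packing theorem gives $\kappa$ spanning trees that use
each edge at most twice in total.

Choose one of these trees uniformly, and root it at a fixed vertex of $B$. Each
tree edge separates a subset of $B$ from the root. The distinct non-empty
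subsets obtained form a laminar family, so there are at most $2|B|$ of them.
Select each independently with probability $1/(4|B|)$. Take the symmetric
difference of the selected sets, and complement it in $B$ with probability
$1/2$.

Fix $\sigma$ and a set $A$ attaining $\lambda(\sigma)$. Some tree has at most
$2\lambda(\sigma)/\kappa\le5\lambda(\sigma)/d$ edges between $A$ and
$U\setminus A$. The symmetric difference of their subsets is $\sigma$ or
$B\setminus\sigma$. Since $4|B|\le5d$, we obtain $\sigma$ with probability at
least
\[
\frac1{2\kappa}\,(4|B|)^{-5\lambda(\sigma)/d}\Bigl(1-\frac1{4|B|}\Bigr)^{2|B|}
\ge\frac1{4d}(5d)^{-5\lambda(\sigma)/d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rounds}]
Start with singleton blocks and run three randomized Bor\r{u}vka rounds. In a
round, each block without a root independently picks a uniformly random edge of
its boundary, and blocks are merged along all picked edges. The root blocks
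pick nothing, so they are never merged with each other. After round $i$, every
block without a root has at least $2^i$ vertices.

Suppose that a bond $Z$ of size $m$ has survived so far. Consider a block
without a root that has $n\ge d$ boundary edges, of which $a$ are in
$\partial Z$. Since the block has a path to the root on its own side of $Z$, we
have $a\le n-1$. If $a\le n/2$, then $1-a/n\ge4^{-a/d}$. Otherwise $a>d/2$, and
\[
1-\frac an\ge\frac1{a+1}\ge(1+d/2)^{-2a/d},
\]
because $(1+x)^{1/x}$ is decreasing. In both cases the block avoids
$\partial Z$ with probability at least $(2d)^{-2a/d}$. The values $a$ sum to at
most $2m$, so $Z$ survives the round with probability at least $(2d)^{-4m/d}$.
\end{proof}

\end{document}
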